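\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6.5in,10in}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\x}{\mathbf x}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fI}{\mathfrak I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\jp}[1]{\langle #1\rangle}
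\newcommand{\WE}{{\rm\bf(WE)}}
\newcommand{\FO}{{\rm\bf(FO)}}
\newcommand{\GAP}{{\rm\bf(Gap)}}

\title{The Fedosov--H\"ormander formula for interface currents\\ without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the current along an interface between two-dimensional insulators described by continuous Hamiltonians. For smooth elliptic Hamiltonians, Quinn and Bal proved that this current is a Chern number of the symbol. We ask whether their formula holds whenever the symbol is gapped at infinity and the density of states is locally finite. We first prove that it does for every first-order system with constant leading coefficients and a uniformly continuous potential, with no condition on the principal symbol. We then show that the same statement is false at order two, and false for variable leading coefficients. In those settings we prove the formula, for an effective symbol, under a weighted ellipticity condition that covers elliptic operators and all first-order systems of uniformly constant rank. No freezing condition along the interface is needed. Finally, bounded measurable perturbations are allowed up to a threshold that is sharp for the shallow water equations.
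\end{abstract}

\section{Introduction}

Waves that cannot enter either of two adjacent insulators may still travel along the line between them, and their net flux is quantized. This happens for electrons in crystals, and also in rotating fluids, plasmas and gyrotropic media \cite{DMV,FB25}. The latter are modeled by differential systems that are not elliptic. Our aim is to determine when the flux can be read off the symbol of such a system.

Let $H$ be self-adjoint on $\mathcal H=L^2(\R^2)\otimes\C^n$. We write $\x=(x,y)$ for position and $k=(\xi,\zeta)$ for the dual variable. For $\pm y\ge y_0$, the symbol of $H$ is that of a constant coefficient operator $H_\pm$ with no spectrum in $I=(E_1,E_2)$. The flux is measured by the \emph{edge current}
\begin{equation}\label{eq:sigma}
\sigma_I(H)=\Tr\, i[H,P]\varphi'(H).
\end{equation}
Here $P=P(x)$ and $\varphi$ are smooth real functions, equal to $0$ near $-\infty$ and to $1$ near $+\infty$, with $\varphi'\in C_c^\infty(I)$.

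The main theorem of Quinn and Bal \cite[Theorem 2.3]{QB} concerns $H=\Op(a)$ with $a$ smooth and elliptic. Once their frequency variable is integrated out by residues \cite[Proposition 2.6]{QB}, it reads
\begin{equation}\label{eq:FH}
2\pi\sigma_I(H)=\Ch(a,\alpha):=\frac i{2\pi}\int_{\partial R}\tr\, p\,dp\wedge dp,\qquad p=\mathbf 1_{(\alpha,\infty)}\big(a(x_0,\cdot)\big).
\end{equation}
Here $\alpha\in I$, $x_0\in\R$, and $R$ is a bounded region, oriented by $(y,\xi,\zeta)$, that contains all points where $\alpha$ is an eigenvalue of $a(x_0,\cdot)$. This is a formula of Fedosov--H\"ormander type \cite{Fe,Ho}.

\medskip

Formula \eqref{eq:FH} was obtained for first-order elliptic operators in \cite{B22}, and extended to higher dimensions in \cite{B23}. See \cite{Fa} for the semiclassical limit, \cite{Dr} for periodic bulks, and \cite{KS,B26b} for boundary and transmission conditions. For shallow water with Coriolis parameter $f(y)$, Bal and Yu \cite{BY} showed that the formula holds when $f'$ is bounded and may fail when $f$ jumps. Frazier and Bal \cite{FB25,FB26} found the same behavior in cold plasmas, partly by numerical means.

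The closest result to ours is the recent theorem of Bal \cite{B26}. It treats smooth differential systems of any order, possibly in a magnetic field, whose principal symbol has \emph{constant rank} and a Douglis--Nirenberg structure. In the non-elliptic case it requires a \emph{freezing condition}: the flat bands must stay away from $\alpha$ while the coefficients are deformed into $x$-independent ones. As noted there, this can fail when the kernel of the principal symbol depends on $x$.

\medskip

The natural question is whether \eqref{eq:FH} holds with no structural hypothesis, as soon as the symbol is gapped at infinity and the density of states in $I$ is locally finite. We obtain the following.
\begin{itemize}
\item The answer is yes for every system $A_1D_x+A_2D_y+B(x,y)$ with constant Hermitian $A_j$ and uniformly continuous $B$, whether or not the rank is constant (Theorem \ref{thm:FO}).
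\item The answer is no at order two, and no at order one with variable $A_j$ (Theorem \ref{thm:counter}).
\item The formula holds, for an effective symbol, under a weighted ellipticity condition (Theorem \ref{thm:WE}). This contains the theorem of \cite{QB}. At zero field, it removes the freezing condition of \cite{B26} for all first-order systems, and at higher order for frames that are invertible and constant in the bulks.
\item The potential may be merely measurable, up to a sharp threshold (Theorem \ref{thm:rough}).
\end{itemize}
We do not treat magnetic fields, nor the corrections to \eqref{eq:FH} caused by jumps above that threshold.

Several of our tools are known. The current is identified with an index as in \cite{KRS,B22}, and the trace estimate adapts \cite[Lemma 5.7]{QB}. Weights play the role of the Douglis--Nirenberg orders in \cite{B26}. We use limit operators \cite{RRS} and a semiclassical deformation \cite{Fe,Ho,QB}. When the rank is not constant, however, that deformation may create essential spectrum at $\alpha$. The main new step is to cancel this spectrum against auxiliary one-dimensional systems that contribute to neither side of \eqref{eq:FH}.

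Section \ref{sec:main} states the results and applications. Section \ref{sec:index} writes the current as an index, which is computed in sections \ref{sec:WE} and \ref{sec:FO}. Section \ref{sec:counter} gives the counterexamples. The symbolic calculus and the proofs for the applications are in the appendices.

\section{Main results}\label{sec:main}

\subsection{Hamiltonians and symbols}

Let $D=-i\nabla$, let $\Op$ be the Weyl quantization, and set $\jp A=(1+|A|^2)^{1/2}$ for a vector or a Hermitian matrix $A$. A matrix symbol $r$ is in $S(\mathfrak m)$ if all its derivatives are $O(\mathfrak m)$. It is in $S^m$ if $\partial_\x^\gamma\partial_k^\delta r=O(\jp k^{m-|\delta|})$ for all $\gamma,\delta$. We use three further notions.
\begin{itemize}
\item A function is \emph{constant in the bulks} if it is independent of $\x$ on each half-plane $\pm y\ge y_0$. We enlarge $y_0$ when convenient.
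\item $\cV$ is the set of $r\in S(1)$ that are constant in the bulks and satisfy $\nabla_kr\to0$ uniformly as $|k|\to\infty$.
\item A symbol in $S(1)$ is \emph{negligible} if it tends to $0$ as $|(y,k)|\to\infty$, uniformly in $x$. We write $S\equiv S'$ if $S-S'$ has a negligible symbol.
\end{itemize}
We also fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

Our Hamiltonians are $H=H_0+B$, where $H_0=\Op(a_0)$ with $a_0\in S^m$, and $B=B(\x)$ is bounded and uniformly continuous. Both $a_0$ and $B$ are Hermitian and constant in the bulks. We assume one of the following.

\medskip\noindent
\WE\ (Weighted ellipticity.) There are a pointwise invertible $g\in\cV$, an operator $G\equiv\Op(g)$ with an inverse in some $\Op S(\jp k^\mu)$, and a Hermitian symbol $a_{\rm e}$ equal to $a_0$ in the bulks, such that
\[
b:=g^*a_{\rm e}g\in\cV,\qquad G^*H_0G\equiv\Op(b),\qquad b^2+g^*g\ge c>0.
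\]
\FO\ (First order.) $a_0=A_1\xi+A_2\zeta$ with arbitrary constant Hermitian matrices $A_1,A_2$. We then set $a_{\rm e}=a_0$, $g=\jp{a_0}^{-1/2}$, $G=g(D)$ and $b=ga_0g$.

\medskip\noindent
Under \FO, the symbols $g$ and $b$ are in $S(1)$ but not necessarily in $\cV$. The other conditions of \WE\ hold. In both cases $H$ is self-adjoint by Lemma \ref{lem:weight}, and we call $a=a_{\rm e}+B$ its \emph{effective symbol}.

Let $\Sigma_b=\spec H_+\cup\spec H_-$. Let $\Sigma_\infty$ be the set of finite limit points of eigenvalues of $a(\x_j,k_j)$, over all sequences with $|k_j|\to\infty$. We assume:

\medskip\noindent
\GAP\ The interval $I$ meets neither $\Sigma_b$ nor $\Sigma_\infty$.

\medskip\noindent
Equivalently, for each $\alpha\in I$, the matrix $a-\alpha$ is uniformly invertible for $|y|\ge y_0$ and for large $|k|$. Then $\Ch(a,\alpha)$ is defined, as the first Chern number of $\Ran p$ when $p$ is only continuous. It is independent of $R$, $x_0$ and $\alpha$ by homotopy invariance.

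For rough operators of high order, $P$ need not preserve the domain of $H$. As in \cite[Lemma 5.3]{QB}, we then read \eqref{eq:sigma} as
\begin{equation}\label{eq:reg}
\sigma_I(H)=\Tr\, i[\Psi(H),P]\varphi'(H),\qquad \Psi\in C_c^\infty(\R;\R),\quad\Psi(\lambda)=\lambda\ \text{ on } I.
\end{equation}
The two definitions agree whenever the operator in \eqref{eq:sigma} is defined and trace-class. We show that it is so in all the theorems below when $H_0$ is elliptic or is a first-order differential operator.

\subsection{Fedosov--H\"ormander formula}

\begin{theorem}\label{thm:WE}
Assume \WE\ and \GAP. Then the operator in \eqref{eq:reg} is trace-class and $2\pi\sigma_I(H)=\Ch(a,\alpha)$.
\end{theorem}

Assume now \FO. For a unit vector $\nu\in\R^2$, let $\nu^\perp$ be its rotation by $\pi/2$ and let $\Pi_\nu$ be the orthogonal projector onto $\ker a_0(\nu)$. Define
\[
A_\nu=\Pi_\nu a_0(\nu^\perp)\Pi_\nu,\qquad D_\nu=\nu^\perp\cdot D,\qquad L_\nu=A_\nu D_\nu+\Pi_\nu B\Pi_\nu\quad\text{on }L^2(\R^2)\otimes\Ran\Pi_\nu .
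\]
Let $\cE$ be the set of \emph{exceptional directions}, those with $A_\nu\ne0$, where we keep one of each pair $\pm\nu$. If the rank of $a_0$ is maximal at $\nu$, differentiating $a_0(\nu)\Pi_\nu=0$ gives $A_\nu=0$. Hence $\cE$ is finite, and it is empty when the rank is constant. We call $S$ \emph{locally compact} if $S\theta$ and $\theta S$ are compact for all $\theta\in C_c(\R^2)$.

\begin{theorem}\label{thm:FO}
Assume \FO\ and \GAP. The following are equivalent:
\begin{itemize}
\item[(a)] $\Phi(H)$ is locally compact for every $\Phi\in C_c^\infty(I)$;
\item[(b)] $I\cap\spec L_\nu=\emptyset$ for every $\nu\in\cE$.
\end{itemize}
When they hold, $[H,P]\varphi'(H)$ is trace-class and $2\pi\sigma_I(H)=\Ch(a,\alpha)$.
\end{theorem}

Condition (a) expresses that the density of states in $I$ is locally finite. It is weaker than the decay of $\Phi(H)$ assumed in hypothesis (H0) of \cite{QB}. We next allow discontinuities. Set $\Sigma=\Sigma_\infty\cup\bigcup_{\nu\in\cE}\spec L_\nu$ under \FO, and $\Sigma=\Sigma_\infty$ under \WE.

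\begin{theorem}\label{thm:rough}
Assume \WE\ or \FO, and that $I$ does not meet $\Sigma_b\cup\Sigma$. Let $V(\x)$ be Hermitian, bounded, measurable, and zero for large $|y|$. If $\|V\|_\infty\le\dist(I,\Sigma)$, then $\sigma_I(H+V)$ is defined and equals $\sigma_I(H)$.
\end{theorem}

\subsection{Limits of validity}

Neither restriction in \FO\ can be dropped from Theorem \ref{thm:FO}. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For an integer $N\ge1$, let $\vartheta(y)$ be smooth, equal to $0$ for $y\le-y_0$ and to $2\pi N$ for $y\ge y_0$.

\begin{theorem}\label{thm:counter}
(i) The symbol of
\[
H=D_xD_y\,\sigma_3+\cos\vartheta(y)\,\sigma_1+\sin\vartheta(y)\,\sigma_2
\]
has no eigenvalue in $I=(-1,1)$ at any point, so its Chern number is $0$. For $\Phi\in C_c^\infty(I)$, the symbol of $\Phi(H)$ is a Schwartz function of $(y,k)$. Nevertheless, $2\pi\sigma_I(H)=-2N$.

(ii) There is a first-order $6\times6$ system, with smooth coefficients that are constant in the bulks and a principal symbol of constant rank, which has no spectrum in $(-1,1)$, but whose Weyl symbol $a^w$ is uniformly invertible for large $|(y,k)|$ with $\Ch(a^w,0)=\pm2$.
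\end{theorem}

\subsection{Examples of application}

\begin{proposition}\label{prop:ex}
Hypothesis \WE\ holds in each of the following cases.

(i) $a_0$ is elliptic of order $m>0$. Then $a_{\rm e}=a_0$ and $\Sigma_\infty=\emptyset$.

(ii) $a_0=A_1(\x)\xi+A_2(\x)\zeta$, and its nonzero eigenvalues have modulus at least $c|k|$. With $\Pi$ the orthogonal projector onto $\ker a_0$,
\[
a_{\rm e}=a_0+(1-\chi(|k|))\beta,\qquad\beta=\frac i2\sum_{j=1}^2\big(\partial_{k_j}\Pi\,a_0\,\partial_{\x_j}\Pi-\partial_{\x_j}\Pi\,a_0\,\partial_{k_j}\Pi\big).
\]

(iii) There is a frame $u\in S^0$, constant in the bulks, with $u^{-1}$ bounded and $\Op(u)$ invertible, such that the symbol $\tilde a$ of $\Op(u)^*H_0\Op(u)$ has, in a fixed splitting of $\C^n$, blocks of orders $0$, $\frac m2$, $\frac m2$, $m$, the last one elliptic. Then $a_{\rm e}=(u^*)^{-1}\tilde au^{-1}$ on the interface strip.
\end{proposition}

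Case (i) with $B=0$ recovers the theorem of \cite{QB}. Case (iii) is the structure assumed in \cite{B26}. When $R$ is a large cylinder, \eqref{eq:FH} becomes the field-free formula of that paper: a difference of bulk integrals plus a term from infinite wavenumber. The correction $\beta$ is of the type found in \cite{LF}. Theorem \ref{thm:counter}(ii) shows that it cannot be omitted.

For isotropic models the current depends only on the bulks at $k=0$; compare \cite{FB25}.

\begin{corollary}\label{cor:iso}
Suppose in addition to the hypotheses of Theorem \ref{thm:WE}, or of Theorem \ref{thm:FO} and (b), that rotating $k$ by an angle $\theta$ changes $a$ into $e^{-i\theta M}ae^{i\theta M}$, for a constant Hermitian matrix $M$. Let $a_\pm(k)$ be the bulk symbols and $p_\pm=\mathbf 1_{(\alpha,\infty)}(a_\pm(0))$. Then
\[
2\pi\sigma_I(H)=\tr M(p_--p_+).
\]
\end{corollary}

The cold plasma systems of \cite{FB25,FB26} are isotropic and satisfy \FO\ with $\cE=\emptyset$. The corollary therefore applies to them, without regularization, for uniformly continuous cyclotron and plasma frequencies. For shallow water we obtain the following.

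\begin{corollary}\label{cor:sw}
Let $f\in L^\infty(\R^2;\R)$ equal $f_\pm$ for $\pm y\ge y_0$, and let $d$ be its $L^\infty$ distance to the bounded uniformly continuous functions. If $d\le E_1<E_2\le\min|f_\pm|$, then
\[
H=\begin{pmatrix}0&D_x&D_y\\D_x&0&if\\D_y&-if&0\end{pmatrix}\qquad\text{satisfies}\qquad2\pi\sigma_I(H)=\sgn f_+-\sgn f_-.
\]
\end{corollary}

The threshold is sharp. By \cite{BY}, a single jump of height $2d$ in $f(y)$ changes $2\pi\sigma_I$ by one at the energies in $(0,d)$.

\section{The edge current as an index}\label{sec:index}

\subsection{Quasi-local operators}

For a bounded operator $S$ and $q\in\R^2$, let $S^{(q)}=e^{-iq\cdot\x}Se^{iq\cdot\x}$. Let $\fA$ be the $C^*$-algebra of those $S$ for which $q\mapsto S^{(q)}$ is norm continuous, and $\fA^\infty$ the subalgebra where this map is smooth. Both are closed under inversion. They contain $\Op S(1)$ and all bounded multiplication operators. If $(H-i)^{-1}\in\fA^\infty$, then $\Phi(H)\in\fA^\infty$ for $\Phi\in C_c^\infty(\R)$, by the Helffer--Sj\"ostrand formula.

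Averaging $S^{(q)}$ against functions with compactly supported Fourier transform shows that the elements of $\fA^\infty$ with finite propagation are dense in $\fA$. For $S\in\fA^\infty$, all iterated commutators with $x$ are bounded. Hence $\|\mathbf 1_{[j,j+1]}(x)S\mathbf 1_{[l,l+1]}(x)\|=O(\jp{j-l}^{-\infty})$, and
\begin{equation}\label{eq:loc}
\jp x^{\pm2}S\jp x^{\mp2},\qquad[S,P]\jp x^2,\qquad\jp x^2[S,P]\qquad\text{are bounded.}
\end{equation}
The same holds with $P$ replaced by $P_0=\mathbf 1_{x>0}$.

Let $\fJ_y$ and $\fJ_k$ be the closed ideals of $\fA$ generated by the operators $\theta(y)$ and $\psi(D)$ respectively, with $\theta,\psi\in C_c^\infty$. Set $\fJ=\fJ_y\cap\fJ_k$. An operator is invertible modulo $\fJ$ if and only if it is so modulo both $\fJ_y$ and $\fJ_k$. Since $\fJ$ is the closed span of $\fJ_k\fJ_y$, finite propagation shows that it is generated by the products $\psi(D)\theta(y)$. The locally compact elements of $\fA$ form a closed ideal $\fJ_c\supset\fJ_k$.

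Let $\fJ^1$ be the set of $J\in\fA^\infty\cap\fJ$ such that $\jp x^{-2}J$ and $J\jp x^{-2}$ are trace-class. By \eqref{eq:loc} it is an ideal of $\fA^\infty$. It contains each $\psi(D)\theta(y)$, so it is dense in $\fJ$. Also by \eqref{eq:loc}, $[JJ',P]$ and $[JJ',P_0]$ are trace-class for $J,J'\in\fJ^1$. Hence $[J,P_0]$ is compact for all $J\in\fJ$. For invertible $U\in1+\fJ$ we may thus define $\ind U$ as the Fredholm index of $P_0UP_0$ on $\Ran P_0$.

\subsection{Spectrum modulo an ideal and trace formula}

In this subsection $H$ is any self-adjoint operator with $(H-i)^{-1}\in\fA$. Given a closed ideal $\fI$, let $\spec_\fI H$ be the set of $E\in\R$ such that $(H-E)(H-i)^{-1}$ is not invertible modulo $\fI$. By functional calculus in $\fA/\fI$, a function $F\in C_0(\R)$ satisfies $F(H)\in\fI$ if and only if it vanishes on $\spec_\fI H$.

If $V=V^*\in\fA$ has norm $v$ in $\fA/\fI$, then
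\begin{equation}\label{eq:pert}
\spec_\fI(H+V)\subset\spec_\fI H+[-v,v].
\end{equation}
Indeed, for $E$ outside the right-hand side, choose $F\in C_0(\R)$ equal to $(\lambda-E)^{-1}$ on $\spec_\fI H$, with $v\|F\|_\infty<1$. Modulo $\fI$, the operator $(H+V-E)(H-i)^{-1}$ equals $(1+VF(H))(H-E)(H-i)^{-1}$, which is invertible.

For $E\notin\spec_\fJ H$, take $\varphi$ as in \eqref{eq:sigma} with $\varphi'$ supported in the gap of $\spec_\fJ H$ containing $E$, and set
\[
\Ind(H,E)=\ind e^{2\pi i\varphi(H)}.
\]
This integer does not depend on $\varphi$. It is additive under direct sums and vanishes if $E\notin\spec H$. It is constant along norm-resolvent continuous paths on which $E\notin\spec_\fJ H$. We write $\Ind H=\Ind(H,0)$.

\begin{proposition}\label{prop:trace}
Suppose that $(H-i)^{-1}\in\fA^\infty$ and $I\cap\spec_\fJ H=\emptyset$. Then the operator in \eqref{eq:reg} is trace-class and $2\pi\sigma_I(H)=\Ind(H,\alpha)$. If moreover $P$ preserves the domain of $H$ and $[H,P](H-i)^{-1}\jp x^2$ is bounded, then $[H,P]\varphi'(H)$ is trace-class.
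\end{proposition}

\begin{proof}
Let $\Phi,\Phi_1\in C_c^\infty(I)$ with $\Phi\Phi_1=\Phi$. Since $\Phi_1(H)\in\fJ\cap\fA^\infty$, we may write $\Phi_1(H)=J+S$ with $J\in\fJ^1$, $S\in\fA^\infty$ and $\|S\|<1$. Then
\[
\Phi(H)=\Phi(H)J(1-S)^{-1}\in\fJ^1 .
\]
With \eqref{eq:loc}, this gives both trace-class statements.

From now on we write $\Phi$ for $\Phi(H)$. Let $w=e^{2\pi i\varphi}-1$, $W=w(H)$, $U=1+W$ and $\hat H=\Psi(H)$. Choose $\Phi_0,\Phi\in C_c^\infty(I)$ with $\Phi_0=1$ near the support of $w$ and $\Phi\Phi_0=\Phi_0$. The commutators of $W=W\Phi$ with $P$ and $P_0$ are trace-class. By \cite{ASS},
\[
\ind U=\Tr(UP_0U^*-P_0)=\Tr[W,P_0]U^*.
\]
We may replace $P_0$ by $P$ here, because $W(P-P_0)$ and $(P-P_0)W$ are trace-class and $W$ commutes with $U^*$.

The operator $X=[W,P]U^*(1-\Phi^2)=WP(1-\Phi^2)$ satisfies $\Phi_0X=X$ and $X\Phi_0=0$, so $\Tr X=0$. Since $W\Phi=w(\hat H)\Phi$, we get $\ind U=\Tr\Phi[w(\hat H),P]\Phi U^*$. Now insert the Helffer--Sj\"ostrand formula for $w(\hat H)$, and use
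\[
[(z-\hat H)^{-1},P]=(z-\hat H)^{-1}[\hat H,P](z-\hat H)^{-1}.
\]
As $[\hat H,P]\Phi$ is trace-class, cyclicity gives
\[
\ind U=\Tr[\hat H,P]\Phi^2w'(\hat H)U^*=2\pi i\Tr[\hat H,P]\varphi'(H).
\]
Finally, $\Phi[H,P]\varphi'(H)=\Phi[\hat H,P]\varphi'(H)$, so \eqref{eq:sigma} and \eqref{eq:reg} agree when both are defined.
\end{proof}

The extra condition in the proposition holds for first-order differential operators, where $[H,P]=-iA_1P'$. It holds for elliptic $H_0$ because $[H_0,P](H_0-i)^{-1}\in\Op S(\jp x^{-2})$ and $(H-i)^{-1}=(H_0-i)^{-1}(1-B(H-i)^{-1})$.

\subsection{Reduction to a bounded operator}

\begin{lemma}\label{lem:diss}
Let $T=T^*$ and $Q\ge0$ be bounded. If $T^2+Q\ge c>0$, then $T\pm iQ$ are invertible.
\end{lemma}

\begin{proof}
Suppose that $(T\pm iQ)v_j\to0$ for unit vectors $v_j$. The imaginary part of the inner product with $v_j$ gives $(Qv_j,v_j)\to0$. Then $Qv_j\to0$ and $Tv_j\to0$, a contradiction. So $T+iQ$ and its adjoint are both bounded below.
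\end{proof}

Assume \WE\ or \FO. For $E\in\R$, define
\[
T_E=G^*(H-E)G,\qquad\tau_E=g^*(a-E)g,\qquad Q=G^*G.
\]

\begin{lemma}\label{lem:weight}
The following holds for any bounded measurable Hermitian $B$.
\begin{itemize}
\item[(i)] $H$ is essentially self-adjoint on the Schwartz space, and $(H-E-i)^{-1}=G(T_E-iQ)^{-1}G^*\in\fA^\infty$.
\item[(ii)] For any closed ideal $\fI$, we have $E\notin\spec_\fI H$ if and only if $T_E$ is invertible modulo $\fI$. Likewise, on any subset of phase space, $a-E$ is uniformly invertible if and only if $\tau_E$ is.
\item[(iii)] If $E\notin\spec_\fJ H$, then $\Ind(H,E)=\Ind T_E$.
\end{itemize}
\end{lemma}

\begin{proof}
Replacing $B$ by $B-E$, we take $E=0$ and write $T=T_0$.

(i) Let $T'=G^*H_0G$. We claim that
\[
\|v\|\le C(\|T'v\|+\|Gv\|).
\]
Under \FO\ this is an inequality between Fourier multipliers. Under \WE, (A2) of Appendix \ref{app:calc} gives $\Op((b^2+g^*g)^{-1})(T'^2+Q)=1+\Op(r)$ with $r$ negligible. The claim follows because
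\[
\|\Op(r)v\|\le\tfrac12\|v\|+C\|\jp D^{-\mu}v\|\le\tfrac12\|v\|+C'\|Gv\|.
\]
By Lemma \ref{lem:diss}, $T'\pm iQ$ are invertible, and their inverses are in $\Op S(1)$. Thus $H_0\pm i=(G^*)^{-1}(T'\pm iQ)G^{-1}$ are bijections of the Schwartz space. This proves (i) for $B=0$.

The claimed inequality also holds for $T=T'+G^*BG$, so $Z=(T-iQ)^{-1}$ exists. The resolvent identity gives $GZG^*=(H_0-i)^{-1}(1-BGZG^*)$, and therefore $GZG^*=(H-i)^{-1}$.

(ii) In any unital algebra, $1+XY$ is invertible if and only if $1+YX$ is. Apply this to $H(H-i)^{-1}=1+iGZG^*$ and $1+iZG^*G=ZT$. The same argument works in the algebra of bounded matrix functions on a set.

(iii) On $\mathcal H\oplus\mathcal H$, for $0\le s\le1$, let
\[
G_s=(1-s)\begin{pmatrix}0&G\\G^*&0\end{pmatrix}+is,\qquad\tilde T=1\oplus T .
\]
By Lemma \ref{lem:diss}, the operator $G_s(\tilde T-iG_s^*G_s)^{-1}G_s^*$ exists for all $s$, and it is norm continuous in $s$. It equals $(K_s-i)^{-1}$, where $K_s=(G_s^*)^{-1}\tilde TG_s^{-1}$ for $s>0$ and $K_0=H\oplus Q^{-1}$. For $s>0$, the operator $K_s$ is bounded and invertible modulo $\fJ$, and $K_1=\tilde T$. Since $Q^{-1}$ is strictly positive, $\Ind H=\Ind K_0=\Ind K_1=\Ind T$.
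\end{proof}

\paragraph{Reduction to smooth potentials.}
Mollifying $B$ changes it by an arbitrarily small amount $\varepsilon$ in $L^\infty$ and preserves the bulks. By \eqref{eq:pert}, the sets $\spec_\fI H$ move by at most $\varepsilon$, and so do $\Sigma_\infty$ and $\spec L_\nu$. The integers $\Ind(H,\alpha)$ and $\Ch(a,\alpha)$ do not change for small $\varepsilon$. It therefore suffices to prove the spectral inclusions and index identities of the next two sections for $B\in S(1)$, which we assume there.

We also have $\Ch(\tau_\alpha,0)=\Ch(a,\alpha)$. Indeed, $g$ is invertible on a whole ball $R$, so it is homotopic to the identity on $\partial R$.

\section{Proof of Theorem \ref{thm:WE}}\label{sec:WE}

We first compute the index of symbols that vary slowly in $k$ everywhere. No condition on their dependence on $x$ is needed.

\begin{lemma}\label{lem:semi}
There is a universal integer $\gamma$ with the following property. Let $\tau_j$ be a bounded sequence of Hermitian symbols in $S(1)$ with $\|\nabla_k\tau_j\|_\infty\to0$. Suppose that, for some $c>0$ and all $j$, we have $\tau_j^2\ge c^2$ whenever $(y,k)$ is outside a bounded set depending on $j$. Then for large $j$,
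\[
\spec_\fJ\Op(\tau_j)\cap[-c/2,c/2]=\emptyset,\qquad\Ind\Op(\tau_j)=\gamma\Ch(\tau_j,0).
\]
\end{lemma}

\begin{proof}
By (A3), $\|F(\Op\tau_j)-\Op F(\tau_j)\|\to0$ for polynomials $F$. By (A4) and polynomial approximation, the same holds for smooth $F$. Take $F$ supported in $(-c,c)$ and equal to $1$ on $[-c/2,c/2]$. Then $\Op F(\tau_j)\in\fJ$, so $F(\Op\tau_j)$ has small norm modulo $\fJ$. This proves the first claim.

Next take $\varphi'$ supported in $(-c/2,c/2)$ and set $u_j=e^{2\pi i\varphi(\tau_j)}$. Then $\Op(u_j)\in1+\fJ$ is close to $e^{2\pi i\varphi(\Op\tau_j)}$, so it has the same index. Write $\Op_h(u)=\Op(u(\x,hk))$. For large $j$, the operators $\Op_h(u_j)$ are invertible for all $0<h\le1$ by (A3). They are norm continuous in $h$, since $u_j-1$ has compact support in $k$. Thus $\Ind\Op(\tau_j)=\mathrm w(u_j)$, where we define
\[
\mathrm w(u)=\lim_{h\to0}\ind\Op_h(u)
\]
for unitary $u\in S(1)$ equal to $1$ for large $|(y,k)|$. By (A3), $\mathrm w$ is invariant under smooth homotopies of such symbols, and it is additive under products and direct sums.

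\emph{Removal of the variable $x$.} Let $u_0=u|_{x=0}$ and $v=uu_0^*$. The homotopy $v(x-tx\chi(x),y,k)$, $0\le t\le1$, lets us assume that $v=1$ for $|x|\le1$. Choose $P$ equal to $P_0$ for $|x|\ge1/2$. Then $[\Op_h(v),P]$ tends to $0$ in norm as $h\to0$, and so do both products of $P-P_0$ with $\Op_h(v-1)$. Hence $\|[\Op_h(v),P_0]\|\to0$, and $P_0\Op_h(v)P_0$ is invertible on $\Ran P_0$ for small $h$. So $\mathrm w(v)=0$ and $\mathrm w(u)=\mathrm w(u_0)$.

\emph{Topological step.} On a large ball $R\subset\R^3$ we have $u_j|_{x=0}=e^{2\pi iq}$, where $q=\varphi(\tau_j|_{x=0})$ is a Hermitian extension of the projector $p=\mathbf 1_{(0,\infty)}(\tau_j|_{x=0})$ on $\partial R$. Hermitian extensions form a convex set. Therefore $\mathrm w(u_j)$ depends only on the homotopy class of $p$. As a function of $p$, it is additive under direct sums and vanishes on constants. Bundles on the two-sphere are classified by rank and Chern number, and isomorphic bundles give homotopic projectors once zero blocks are added. So this function is a fixed multiple of the Chern number.
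\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:WE}]
By (A2), $T_E\equiv\Op(\tau_E)$ with $\tau_E\in\cV$. We use Lemma \ref{lem:weight}(ii) and (A2). If $E\notin\Sigma_b$, the symbol $(1-\chi(y/y_0))\tau_E^{-1}$ provides an inverse of $T_E$ modulo $\fJ_y$. If $E\notin\Sigma_\infty$, the symbol $(1-\chi(|k|/\rho))\tau_E^{-1}$, with $\rho$ large, provides one modulo $\fJ_k$. Hence
\begin{equation}\label{eq:incl}
\spec_{\fJ_y}H\subset\Sigma_b,\qquad\spec_{\fJ_k}H\subset\Sigma_\infty .
\end{equation}
The first inclusion uses only constancy in the bulks, so it also holds under \FO. By Proposition \ref{prop:trace} and Lemma \ref{lem:weight}, the operator in \eqref{eq:reg} is trace-class and $2\pi\sigma_I(H)=\Ind\Op(\tau)$, where $\tau=\tau_\alpha$.

Let $\kappa(k)=(1-\chi(|k|))k$ and $\tau_j(\x,k)=\tau(\x,j\kappa(k/j))$. The path
\[
\tau\big(\x,k-t\chi(|k|/j)k\big),\qquad0\le t\le1,
\]
joins $\tau$ to $\tau_j$ continuously in $S(1)$. Its symbols lie in $\cV$ and are uniformly invertible in the bulks and for large $|k|$. As above, their quantizations are invertible modulo $\fJ$. So the index and the Chern number are constant along the path.

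The $\tau_j$ are bounded in $S(1)$, and we claim that $\|\nabla_k\tau_j\|_\infty\to0$. The differential of $\kappa$ vanishes on the compact set $\{\kappa=0\}$, so it is small where $|\kappa(k/j)|\le\delta$, for $\delta$ small. Elsewhere, $\nabla_k\tau$ is evaluated at wavenumbers larger than $j\delta$, where it is small for large $j$. Lemma \ref{lem:semi} now gives $2\pi\sigma_I(H)=\gamma\Ch(a,\alpha)$.

To find $\gamma$, take the elliptic operator $D_x\sigma_1+D_y\sigma_2+m(y)\sigma_3$, with $m$ increasing from $-1$ to $1$. The operator $D_y\sigma_2+m\sigma_3$ anticommutes with $\sigma_1$. It has an isolated simple eigenvalue $0$, with eigenfunction satisfying $\sigma_1\psi=-\psi$. The only spectral branch near $0$ is thus $E=-\xi$, and $2\pi\sigma_I=-1$. On the other hand, $p=\frac12(1+\mathbf n\cdot\sigma)$ with $\mathbf n=(\xi,\zeta,m)/|(\xi,\zeta,m)|$, so $\Ch=-\deg\mathbf n=-1$. Hence $\gamma=1$.
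\end{proof}

\section{Proofs of Theorems \ref{thm:FO} and \ref{thm:rough}}\label{sec:FO}

We assume \FO\ until the final proof of this section. For $\nu\in\cE$ we write $k=s\nu+\eta\nu^\perp$, and we define on $\Ran\Pi_\nu$
\[
b_\nu(\eta)=\eta A_\nu\jp{\eta A_\nu}^{-1},\qquad g_\nu(\eta)=\Pi_\nu\jp{\eta A_\nu}^{-1/2}.
\]

\subsection{Large wavenumbers}

\begin{lemma}\label{lem:sym}
(i) $\nabla b(k)$ and $\nabla g(k)$ tend to $0$ when $|k|$ and the distances from $k$ to the lines $\R\nu$, $\nu\in\cE$, all tend to infinity.

(ii) As $s\to\pm\infty$, locally uniformly in $\eta$, we have $g\to g_\nu(\eta)$ and $b\to\pm\sgn a_0(\nu)+b_\nu(\eta)$.
\end{lemma}

\begin{proof}
(i) Both symbols have the form $F(a_0)$, with $F$ bounded and $F'\to0$ at infinity. Let $v,v'$ be members of an eigenbasis of $a_0(k)$, with eigenvalues $\lambda,\lambda'$. The corresponding matrix element of $\partial_{k_l}F(a_0)$ is
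\[
\frac{F(\lambda)-F(\lambda')}{\lambda-\lambda'}\,(v,A_lv').
\]
The divided difference tends to $0$ as $|\lambda|+|\lambda'|\to\infty$. It remains to consider a sequence $k_j$ as in (i), along which $\lambda_j,\lambda_j'$ are bounded, $v_j\to v$, $v_j'\to v'$ and $k_j/|k_j|\to\nu$.

Then $v,v'\in\ker a_0(\nu)$, so $(v,a_0(\nu)v')=0$. If $A_\nu=0$, then also $(v,a_0(\nu^\perp)v')=0$. Otherwise $|\eta_j|\to\infty$, while $\eta_j\Pi_\nu a_0(\nu^\perp)v_j'=\Pi_\nu a_0(k_j)v_j'$ is bounded. This gives the same conclusion. So $(v,A_lv')=0$ for $l=1,2$.

(ii) Apply first-order perturbation theory to $a_0(k)=s\big(a_0(\nu)+s^{-1}\eta\,a_0(\nu^\perp)\big)$. The bounded eigenvalues have total projector $\Pi_\nu+O(1/s)$, and on its range $a_0(k)=\eta A_\nu+O(1/s)$. The other eigenvalues tend to infinity. Their positive and negative spectral projectors converge to those of $\pm a_0(\nu)$.
\end{proof}

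Consider an operator $T=F(D)+K(D)BK(D)$, with $F(k)$, $K(k)$ and $B(\x)$ Hermitian and in $S(1)$. Every sequence $k_j\to\infty$ has a subsequence along which $F(k_j+\cdot)$ and $K(k_j+\cdot)$ converge locally uniformly, say to $F_\infty$ and $K_\infty$. We call $T_\infty=F_\infty(D)+K_\infty(D)BK_\infty(D)$ a \emph{limit operator} of $T$. Since $\|(1-\chi(|D|/\rho))B\psi(D)\|\to0$ as $\rho\to\infty$, we have
\begin{equation}\label{eq:lim}
\|(T^{(k_j)}-T_\infty)\psi(D)\|\to0\qquad\text{for all }\psi\in C_c^\infty(\R^2).
\end{equation}

\begin{lemma}\label{lem:limit}
If $T_\infty^2\ge c^2>0$ for all limit operators, then $T$ is invertible modulo $\fJ_k$. If $T$ is invertible modulo $\fJ_c$, then every limit operator is invertible.
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(\R^2)$ be real with $\int\psi^2=1$. Then
\[
\int\psi(D-q)T^2\psi(D-q)\,dq=\int e^{iz\cdot D}T^2e^{-iz\cdot D}\,d\mu(z),
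\]
where $\mu$ is the probability measure with density proportional to $|\hat\psi|^2$. Since $B$ is uniformly continuous, we can dilate $\psi$ so that the right-hand side is within $c^2/4$ of $T^2$ in norm. By \eqref{eq:lim} and an argument by contradiction, there is $\rho$ such that $\psi(D-q)(T^2-c^2/2)\psi(D-q)\ge0$ for all $|q|\ge\rho$. Hence
\[
T^2+\frac{c^2}4\ge\frac{c^2}2\Big(1-\int_{|q|<\rho}\psi(D-q)^2dq\Big).
\]
The last integral is in $\fJ_k$, so $T^2\ge c^2/4$ modulo $\fJ_k$.

Suppose next that $ST=1+J$ with $J\in\fJ_c$. For compactly supported $v$ we have $Je^{ik_j\cdot\x}v\to0$. With \eqref{eq:lim}, this gives $\|v\|\le\|S\|\,\|T_\infty v\|$. As $T_\infty$ is self-adjoint, it is invertible.
\end{proof}

By Lemma \ref{lem:sym}, the limit operators of $T_E$ are of two kinds.
\begin{enumerate}
\item If $k_j$ moves away from the exceptional lines, we obtain multiplication by the uniform limit of $\tau_E(\cdot,k_j)$.
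\item If $k_j$ stays at bounded distance from $\R\nu$, we obtain, up to conjugation by a plane wave, the direct sum of $\pm\sgn a_0(\nu)$ on $\Ran(1-\Pi_\nu)$ and of $b_\nu(D_\nu)+g_\nu(D_\nu)(B-E)g_\nu(D_\nu)$.
\end{enumerate}
By Lemma \ref{lem:weight}(ii), applied to $L_\nu$ and $\fI=\{0\}$, the last operator is invertible exactly when $E\notin\spec L_\nu$. Lemma \ref{lem:limit} therefore gives
\begin{equation}\label{eq:incl2}
\bigcup_{\nu\in\cE}\spec L_\nu\subset\spec_{\fJ_c}H\subset\spec_{\fJ_k}H\subset\Sigma .
\end{equation}
Under \GAP, this proves the equivalence of (a) and (b). When they hold, \eqref{eq:incl} and \eqref{eq:incl2} show that Proposition \ref{prop:trace} applies. It remains to prove that $\Ind T_\alpha=\Ch(\tau_\alpha,0)$.

\subsection{Cancellation of the exceptional directions}

Replace $B$ by $B-\alpha$, so that $\alpha=0$, and write $\tau=b+gBg$. For $0<h\le1$, set
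\[
T(h)=b(hD)+g(hD)Bg(hD),\qquad\cL_\nu(h)=b_\nu(hD_\nu)+g_\nu(hD_\nu)Bg_\nu(hD_\nu).
\]
These are norm continuous in $h$, because $b$ and $g$ are functions of $a_0$ with limits at $\pm\infty$. We must compute $\Ind T(1)$. By (b), each $\cL_\nu(1)$ is invertible, but $\cL_\nu(h)$ may fail to be so for intermediate $h$.

By \GAP, there is $0<c\le1$ such that $\tau^2\ge c^2$ in the bulks and for large $|k|$. Let $\ell_\nu(\x,\eta)=b_\nu+g_\nu Bg_\nu$. By Lemma \ref{lem:sym}(ii),
\begin{equation}\label{eq:ell}
\tau(\x,s\nu+\eta\nu^\perp)\to\pm\sgn a_0(\nu)\oplus\ell_\nu(\x,\eta)\qquad\text{as }s\to\pm\infty,
\end{equation}
uniformly in $\x$ and for bounded $\eta$. In particular, $\ell_\nu^2\ge c^2$ \emph{everywhere}.

\medskip\noindent
\emph{Step 1: small $h$.} By (A3), $\|T(h)-\Op_h(\tau)\|\to0$ as $h\to0$, and $\Op_h(\ell_\nu^{-1})$ is an approximate inverse of $\cL_\nu(h)$. By Lemma \ref{lem:semi}, we can fix $h_0$ such that each $\cL_\nu(h_0)$ is invertible and
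\[
\Ind T(h_0)=\Ch(\tau,0).
\]

\noindent
\emph{Step 2: large $\eta$.} We claim that there is $\Lambda$ such that, for all $\nu\in\cE$ and $h\le1$,
\begin{equation}\label{eq:high}
\|\cL_\nu(h)v\|\ge\frac c2\|v\|\qquad\text{if $\hat v$ is supported in }\{|h\eta|\ge\Lambda\}.
\end{equation}
Let $\Pi'$ be the projector onto $\ker A_\nu$ inside $\Ran\Pi_\nu$. As $\eta\to\pm\infty$, we have $g_\nu\to\Pi'$ and $b_\nu\to\pm\sgn A_\nu$. For $v$ as in \eqref{eq:high}, the part of $B\Pi'v$ with $|h\eta|\le\Lambda/4$ is $O(\|v\|/\Lambda)$, since $\|[\chi(4hD_\nu/\Lambda),B]\|=O(h/\Lambda)$. Hence, as $\Lambda\to\infty$ and uniformly in $h\le1$,
\[
\cL_\nu(h)v=\big(\sgn(A_\nu D_\nu)+\Pi'B\Pi'\big)v+o(\|v\|).
\]
The operator in parentheses is block diagonal, and its first block is unitary. Its second block $\Pi'B\Pi'$ is a diagonal block of $\lim_{\eta\to\infty}\ell_\nu$, so its square is at least $c^2$. This proves \eqref{eq:high}.

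\medskip\noindent
\emph{Step 3: the enlarged system.} Let $c_\nu(k)=\chi(\eta/\Lambda)(1-\chi(s/\rho))$, with $\rho$ so large that the supports of the $c_\nu$ are disjoint. Let $C(k):\C^n\to\bigoplus_\nu\Ran\Pi_\nu$ have components $c_\nu(k)\Pi_\nu$. For $0\le t\le1$, define
\[
\mathbb T(h,t)=\begin{pmatrix}T(h)&tC(hD)^*\\tC(hD)&-\bigoplus_\nu\cL_\nu(h)\end{pmatrix},\qquad
\boldsymbol\tau_t=\begin{pmatrix}\tau&tC^*\\tC&-\bigoplus_\nu\ell_\nu\end{pmatrix}.
\]
The family $\mathbb T(h,t)$ is norm continuous and has the form required in Lemma \ref{lem:limit}.

For $\rho$ large, \eqref{eq:ell} shows that on the support of $c_\nu$ the matrix $\boldsymbol\tau_t$ is within $c/2$ of
\[
\pm\sgn a_0(\nu)\ \oplus\ \begin{pmatrix}\ell_\nu&tc_\nu\\tc_\nu&-\ell_\nu\end{pmatrix}\ \oplus\ \bigoplus_{\nu'\ne\nu}(-\ell_{\nu'}).
\]
The square of the middle block is $\ell_\nu^2+t^2c_\nu^2\ge c^2$. Off these supports, $\boldsymbol\tau_t$ is block diagonal. Thus $\boldsymbol\tau_t^2\ge c^2/4$ in the bulks and for large $|k|$. As in \eqref{eq:incl}, it follows that $\mathbb T(h,t)$ is invertible modulo $\fJ_y$ for all $(h,t)$.

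We turn to its limit operators. Those of the first kind are multiplications by limits of $\boldsymbol\tau_t(\cdot,hk_j)$, so they are uniformly invertible. Those of the second kind fall into finitely many unitary equivalence classes. Each is the direct sum of $\pm\sgn a_0(\nu)$, of the invertible multiplication operators $-\ell_{\nu'}(\x,\pm\infty)$ for $\nu'\neq\nu$, and of
\[
\begin{pmatrix}\cL_\nu(h)&tX\\tX&-\cL_\nu(h)\end{pmatrix},\qquad X=\chi(hD_\nu/\Lambda)\ge0 .
\]
A constant unitary change of basis makes this matrix off-diagonal, with entries $\cL_\nu(h)\pm itX$. By Lemmas \ref{lem:diss} and \ref{lem:limit}, $\mathbb T(h,t)$ is therefore invertible modulo $\fJ$ provided that
\begin{equation}\label{eq:pos}
\cL_\nu(h)^2+tX\quad\text{is bounded below by a positive constant for each }\nu\in\cE.
\end{equation}

\noindent
\emph{Step 4: the deformation.} Move $(h,t)$ along the three segments
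\[
(1,0)\to(1,1)\to(h_0,1)\to(h_0,0).
\]
On the first and last segments, \eqref{eq:pos} holds because $\cL_\nu(h)$ is invertible. If it failed at a point of the middle segment, there would be unit vectors $v_j$ with $\cL_\nu(h)v_j\to0$ and $Xv_j\to0$. The vectors $(1-X)v_j$ would then contradict \eqref{eq:high}. So the index is constant along the path. At both ends, the summands $-\cL_\nu(h)$ are decoupled and invertible, and contribute nothing. Hence
\[
\Ind T(1)=\Ind\mathbb T(1,0)=\Ind\mathbb T(h_0,0)=\Ind T(h_0)=\Ch(\tau,0).
\]
This proves Theorem \ref{thm:FO}. \qed

\begin{proof}[Proof of Theorem \ref{thm:rough}]
We have $V\in\fJ_y$, and $\dist(E,\Sigma)>\|V\|_\infty$ for every $E$ in the open interval $I$. By \eqref{eq:pert}, \eqref{eq:incl} and \eqref{eq:incl2}, $I$ does not meet $\spec_\fJ(H+tV)$ for $0\le t\le1$. So $\Ind(H+tV,\alpha)$ is constant in $t$. We conclude by Lemma \ref{lem:weight}(i) and Proposition \ref{prop:trace}.
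\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

\paragraph{Order two.}
The mechanism is the fractional charge of a winding mass \cite{GW}. The symbol has eigenvalues $\pm(1+\xi^2\zeta^2)^{1/2}$. The fibers of $H$ are
\[
\hat H(\xi)=\xi D_y\sigma_3+\cos\vartheta\,\sigma_1+\sin\vartheta\,\sigma_2 .
\]
They have no essential spectrum in $I$, and $\hat H(0)$ has spectrum $\{\pm1\}$.

Let $\xi>0$, $E\in I$ and $\phi_*=\arccos E$. For a solution $(u,v)$ of the equation $\hat H(\xi)(u,v)=E(u,v)$, the quantity $|u|^2-|v|^2$ is constant. A solution that decays at $-\infty$ thus satisfies $v=e^{i\phi}u$ with $\phi$ real, and
\[
\xi\phi'=2\big(\cos(\phi-\vartheta)-E\big),\qquad\xi(\log|u|)'=\sin(\phi-\vartheta).
\]
Decay at $-\infty$ means that $\phi=\phi_*$ on $y\le-y_0$. Decay at $+\infty$ then means that
\[
\Delta(\xi,E):=\phi(y_0)+\phi_*\in2\pi\mathbb Z .
\]
Differentiating the equation in $E$ gives $\partial_E\Delta<0$. As $\xi\to\infty$, we have $\phi'\to0$, so $\Delta\to2\phi_*$. As $\xi\to0^+$, the function $\phi-\vartheta$ stays near the stable equilibrium $\phi_*$, so $\Delta\to2\phi_*+2\pi N$. Both limits are locally uniform in $E$, and $0<2\phi_*<2\pi$.

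It follows that the eigenvalues form smooth simple branches $E_l(\xi)$, defined by $\Delta=2\pi l$. They meet a given compact subset of $I$ only for $\xi$ in a compact subset of $(0,\infty)$. The branches with $1\le l\le N$ have one net downward crossing of it, and the others have none. Since $\sigma_3\hat H(-\xi)\sigma_3=-\hat H(\xi)$, the branches for $\xi<0$ are $-E_l(-\xi)$, and they give $N$ further downward crossings.

The eigenfunctions are smooth in $(\xi,y)$ and are decaying exponentials for $|y|\ge y_0$. So the symbol of $\Phi(H)$ is a Schwartz function of $(y,k)$. Consequently $i[H,P]\varphi'(H)=P'(x)D_y\sigma_3\varphi'(H)$ is trace-class. By the Feynman--Hellmann formula,
\[
2\pi\sigma_I(H)=\int_\R\Tr\,\partial_\xi\hat H(\xi)\,\varphi'(\hat H(\xi))\,d\xi=\sum_{\rm branches}\int\partial_\xi\,\varphi(E(\xi))\,d\xi=-2N .
\]

\paragraph{Variable leading coefficients.}
Let $e_{jl}$ be the $3\times3$ matrix units. On $\C^3\otimes\C^2$, set
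\[
A_1=(e_{12}+e_{21})\otimes\sigma_1,\qquad A_2=(e_{13}+e_{31})\otimes\sigma_1,\qquad K=A_1D_x+A_2D_y+1\otimes\sigma_3 .
\]
Then $K^2\ge1$. Take $\vartheta$ with $N=1$ and with $\vartheta'>0$ wherever $0<\vartheta<2\pi$. Define
\[
Y_1=(\cos\vartheta-1)\sigma_3+\sin\vartheta\,\sigma_2,\qquad Y_2=\chi(y/y_0)\sigma_1,\qquad Y=e_{13}\otimes\sigma_1Y_1-e_{12}\otimes\sigma_1Y_2 ,
\]
and $\Gamma=Y+Y^*$. Let $W(y)$ be a unitary solution of $W'=i\Gamma W$. The operator $H=W^*KW$ has no spectrum in $(-1,1)$. Its Weyl symbol is $W^*\tilde aW$, where
\[
\tilde a=A_1\xi+A_2\zeta+1\otimes\sigma_3+\tfrac12(A_2\Gamma+\Gamma A_2).
\]
Since $W$ is defined on all of $R$, the two symbols have the same Chern number.

For $k=|k|(\cos\theta,\sin\theta)$, the kernel of $A_1\xi+A_2\zeta$ is $(0,-\sin\theta,\cos\theta)\otimes\C^2$. The compression of $\tilde a$ to this kernel is $\sigma_3+\cos^2\theta\,Y_1+\cos\theta\sin\theta\,Y_2=\mathbf d\cdot\sigma$, where
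\[
\mathbf d=\big(\chi(y/y_0)\cos\theta\sin\theta,\ \cos^2\theta\sin\vartheta,\ \sin^2\theta+\cos^2\theta\cos\vartheta\big).
\]
The conditions $\mathbf d_1=\mathbf d_2=0$ and $\mathbf d_3\le0$ hold only for $\vartheta=\pi$ and $\theta\in\{0,\pi\}$, where $\mathbf d_3=-1$. At these two points the Jacobians of $(\mathbf d_1,\mathbf d_2)$ are equal and nonzero. So $\mathbf d$ never vanishes, which makes $\tilde a$ uniformly invertible for large $|k|$. Moreover, $\mathbf d/|\mathbf d|$ has degree $\pm2$ on the torus obtained by identifying $y=\pm2y_0$.

Take for $R$ the cylinder $\{|y|\le2y_0,\ |k|\le\rho\}$. Its flat faces cancel, because the two bulk values of $\tilde a$ coincide. On the lateral boundary, as $\rho\to\infty$, the projector $p$ converges to the sum of the $y$-independent positive projector of $A_1\xi+A_2\zeta$ and the positive projector of $\mathbf d\cdot\sigma$. Hence $\Ch(\tilde a,0)=\pm2$. \qed

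\appendix

\section{Pseudo-differential calculus}\label{app:calc}

We use the following standard facts; see \cite[Chapters 7--9]{DS} and \cite[Section 18.5]{Ho}. The norm of $\Op(r)$ is bounded by finitely many derivatives of $r$. By interpolation, it tends to $0$ if $r$ stays bounded in $S(1)$ and tends to $0$ uniformly. An invertible element of $\Op S(1)$ has its inverse in $\Op S(1)$. Symbols in $S(\mathfrak m)$, with $\mathfrak m$ an integrable order function, give trace-class operators. The Weyl product $\sharp$ is bounded on $S(1)$, and it is continuous for locally uniform convergence of bounded sequences.

Let $r_j,r_j'$ be bounded in $S(1)$ and let $X_j\in\R^4$. Suppose that $\nabla_kr_j$ and $\nabla_kr_j'$ tend to $0$ on balls of any fixed radius around $X_j$, or that $\nabla_\x r_j$ and $\nabla_\x r_j'$ do. Then $(r_j\sharp r_j'-r_jr_j')(X_j)\to0$. To see this, translate $X_j$ to $0$ and extract locally uniform limits. These both depend only on $\x$, or both only on $k$, and for such symbols $\sharp$ is the pointwise product. In the same way, $r_j\sharp r_j'$ and $r_j'\sharp r_j$ tend to $0$ at $X_j$ if $r_j$ does on those balls. This gives (A1)--(A3) below.

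\begin{itemize}
\item[(A1)] If $r\in S(1)$ tends to $0$ uniformly as $|y|\to\infty$, respectively as $|k|\to\infty$, then $\Op(r)$ is in $\fJ_y$, respectively $\fJ_k$. Negligible symbols form an ideal for $\sharp$, and their quantizations are in $\fJ$.
\item[(A2)] If $r,r'\in S(1)$ are constant in the bulks, then $\Op(r)\Op(r')-\Op(rr')\in\fJ_y$. If $r,r'\in\cV$, then $\Op(r)\Op(r')\equiv\Op(rr')$.
\item[(A3)] If $r_j,r_j'$ are bounded in $S(1)$ and $\|\nabla_kr_j\|_\infty+\|\nabla_kr_j'\|_\infty\to0$, then $\|\Op(r_j)\Op(r_j')-\Op(r_jr_j')\|\to0$.
\item[(A4)] On Hermitian $n\times n$ matrices, the derivatives of order $l$ of $A\mapsto F(A)$ are finite sums of divided differences of $F$ of order $l$. They are therefore bounded by $C\|F^{(l)}\|_\infty$.
\end{itemize}

We also use the usual expansion of $\sharp$ in the classes $S^m$. If the factors are constant in the bulks, their Weyl product differs from their pointwise product by $O(\jp{(y,k)}^{-\infty})$ on $|y|\ge y_0+1$, with all derivatives.

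\section{Proofs of Proposition \ref{prop:ex} and Corollaries \ref{cor:iso}--\ref{cor:sw}}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
(i) Take $g=\jp k^{-m/2}$ and $G=g(D)$. The symbol of $GH_0G$ differs from $ga_0g$ by an element of $S^{-1}$ that decays in $y$. Ellipticity gives $b^2+g^2\ge c$.

(ii) Take $g=\jp{\varepsilon a_0}^{-1/2}$ and $G=\Op(g)$. The hypothesis gives $g\in S^0$, $g^{-1}\in S^{1/2}$, $ga_0g\in S^0$, and $g-\Pi\in S^{-1/2}$ on $|k|\ge1$. Since $g$ is a fixed symbol evaluated at $(\x,\varepsilon k)$, we have $\Op(g^{-1})G=1+O(\varepsilon)$ in $\Op S(1)$. For small $\varepsilon$, the self-adjoint operator $G$ thus has an inverse in $\Op S(\jp k^{1/2})$.

Write $\{r,r'\}=\nabla_kr\cdot\nabla_\x r'-\nabla_\x r\cdot\nabla_kr'$, and let $\{r,a_0,r'\}$ be the same expression with $a_0$ inserted between the factors. Modulo $S^{-1}$,
\[
g\sharp a_0\sharp g=ga_0g+\frac1{2i}\big(\{g,a_0\}g+g\{a_0,g\}+\{g,a_0,g\}\big).
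\]
In the brackets we may replace $g$ by $\Pi$, with an error in $S^{-1/2}$. Differentiating $a_0\Pi=\Pi a_0=0$ gives
\[
\{\Pi,a_0\}\Pi=\Pi\{a_0,\Pi\}=-\{\Pi,a_0,\Pi\},\qquad\beta=\Pi\beta\Pi.
\]
So $g\sharp a_0\sharp g-ga_{\rm e}g$ is in $S^{-1/2}$. It decays in $y$, and is therefore negligible. Finally, $(ga_0g)^2+g^2\ge c$, and adding a bounded term to $a_0$ preserves such a bound.

(iii) Let $\lambda=1\oplus\jp k^{-m/2}$, $g=u\lambda$ and $G=\Op(u)\lambda(D)$. Then $G\equiv\Op(g)$, and $G^*H_0G\equiv\Op(\lambda\tilde a\lambda)$ with $\lambda\tilde a\lambda\in S^0$. Set
\[
a_{\rm e}=a_0+\chi\big(y/(y_0+1)\big)\big((u^*)^{-1}\tilde au^{-1}-a_0\big).
\]
Then $b-\lambda\tilde a\lambda$ decays rapidly in $(y,k)$. For $v=(v_1,v_2)$ and large $|k|$, we have $|gv|\ge c|v_1|$ and $|bv|\ge c|v_2|-C|v_1|$. For bounded $k$, the symbol $g$ is uniformly invertible. Hence $b^2+g^*g\ge c'>0$.
\end{proof}

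\begin{proof}[Proof of Corollary \ref{cor:iso}]
Mollifying in $\x$ preserves the symmetry, so we may assume $p$ smooth. Let $R$ be a large ball, with polar angle $t$ measured from the positive $y$ axis. We have $\partial_\theta p=-i[M,p]$ and $p(\partial_tp)p=0$. Hence
\[
\tr p\,dp\wedge dp=-i\tr(M\partial_tp)\,dt\wedge d\theta .
\]
Integrate, using $p=p_+$ at $t=0$ and $p=p_-$ at $t=\pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sw}]
Since $\varphi'$ has compact support in $I$, we may assume that $d<E_1$. Write $f=f_1+f_2$ with $f_1$ uniformly continuous and $\|f_2\|_\infty\le E_1$. After cutting off $f_2$ outside a strip, we may assume that $f_1=f_\pm$ for large $\pm y$.

The symbol built from $f_1$ has eigenvalues $0$ and $\pm(|k|^2+f_1^2)^{1/2}$. So $\cE=\emptyset$, $\Sigma=\{0\}$, and \GAP\ holds. By Theorem \ref{thm:rough} we may replace $f$ by $f_1$. Corollary \ref{cor:iso} then applies with $M=0\oplus\sigma_2$. Since $a_\pm(0)=-f_\pm M$, we get $\tr Mp_\pm=-\sgn f_\pm$.
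\end{proof}

\end{document}
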